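\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title[Sub-Finsler minimizers by reflection]{Sub-Finsler minimizers for the Heisenberg, Grushin, and Martinet distributions: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barilari, Boscain, Le Donne, and Sigalotti on length-minimizers for square norms on the Heisenberg, Grushin, and Martinet distributions. All the structures are treated at once, and a single reflection replaces the second-order optimality conditions. The bound of $7$ arcs improves to the sharp bound $6$. We also show that two clauses of the original statement need a correction, and we deduce that the metric spheres are semi-algebraic.
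\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In sub-Finsler geometry, curves are tangent to a distribution and their speed is measured by a norm. Polyhedral norms are of special interest because, by a theorem of Pansu \cite{Pansu}, they describe the asymptotic cones of finitely generated nilpotent groups. Minimizers for such norms have corners, and bounds on the number of corners are related to questions about volume growth \cite{BLD}.

Barilari, Boscain, Le Donne, and Sigalotti \cite{BBLS} obtained such a bound for the minimum-time problem
\begin{equation}\label{eq:problem}
\dot\gamma=u_1X_1(\gamma)+u_2X_2(\gamma),\qquad |u_1|,|u_2|\le 1,
\end{equation}
in five cases. The first three are
\begin{equation}\label{eq:first}
\begin{array}{lll}
\text{Heisenberg, on }\R^3:\quad & X_1=\partial_x-\frac y2\partial_z,\quad & X_2=\partial_y+\frac x2\partial_z,\\
\text{Grushin, on }\R^2: & X_1=\partial_x, & X_2=x\partial_y,\\
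\text{Martinet, on }\R^3: & X_1=\partial_x+y^2\partial_z, & X_2=\partial_y.
\end{array}
\end{equation}
The other two correspond, up to a factor $2$, to the $\ell^1$ norm in the frames above:
\begin{equation}\label{eq:second}
\begin{array}{lll}
\text{Grushin:}\quad & X_1=\partial_x+x\partial_y, & X_2=\partial_x-x\partial_y,\\
\text{Martinet:} & X_1=\partial_x+\partial_y+y^2\partial_z,\quad & X_2=\partial_x-\partial_y+y^2\partial_z.
\end{array}
\end{equation}
A \emph{bang arc} is a piece of trajectory whose control is a constant element of $\{1,-1\}^2$. A trajectory made of finitely many bang arcs is \emph{bang-bang}. For the Martinet structure \eqref{eq:first}, we call \emph{singular arc} a piece of trajectory in the plane $\{y=0\}$ with constant control $(1,0)$ or $(-1,0)$.

\begin{theorem}\label{thm:main}
For each of the structures \eqref{eq:first} and \eqref{eq:second}, every length-minimizer is of at least one of the following types:
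\begin{itemize}
\item[(i)] $u_j\equiv1$ or $u_j\equiv-1$ for some $j\in\{1,2\}$;
\item[(ii)] a concatenation of at most $5$ bang arcs or, for the Martinet structure \eqref{eq:first}, of at most $6$ bang or singular arcs.
\end{itemize}
For the Heisenberg and Martinet structures, every curve of type {\rm(i)} is a length-minimizer. For the Grushin structures, this holds for the curves with $u_1\equiv\pm1$ in case \eqref{eq:first}, and with $u\equiv\pm(1,1)$ in case \eqref{eq:second}.
\end{theorem}

This is \cite[Theorem 1]{BBLS}, with $5$ and $6$ in place of $7$ and with two corrections. The statement printed there does not allow singular arcs in (ii), and it asserts that all curves of type (i) are minimizers in the Grushin plane too. Examples \ref{ex:grushin} and \ref{ex:martinet} show that it fails on these two points. Both corrections agree with the detailed discussion in \cite[Sections 5 and 6.2]{BBLS}.

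The proof in \cite{BBLS} lists the extremals of each structure and excludes long concatenations, pattern by pattern, mostly by computing the quadratic form of Agrachev and Gamkrelidze \cite{AG}. The resulting bounds are $5$ for Heisenberg, $3$ for Grushin, and $7$ for Martinet \eqref{eq:second}. The bound $6$ for Martinet \eqref{eq:first} is stated with the computations omitted.

Our proof needs no list of extremals. All five problems reduce to the equation $\dot z=r\dot x$, where $r=y$ or $r=y^2$. Along a minimizer not of type (i), the Pontryagin Maximum Principle shows that $r$ can turn back only at its global maximum or minimum. If $r$ crossed an intermediate level twice in the same direction, reflecting the piece between the crossings would give a minimizer that turns back at that level. This leaves room for only three monotone pieces, and the theorem follows by counting. The argument is complete by the end of Section \ref{s:bound}.

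In the last section we also recover \cite[Theorem 2]{BBLS}.

\begin{theorem}\label{thm:spheres}
For each of the structures \eqref{eq:first} and \eqref{eq:second}, every metric sphere of positive radius is Euclidean rectifiable, semi-algebraic, and homeomorphic to a Euclidean sphere.
\end{theorem}

Several other works are related to ours. Minimizers in the Heisenberg group are known for general norms through the isoperimetric problem, see Busemann \cite{Bus} and Berestovskii \cite{Ber}. Polygonal norms are studied in \cite{BLD,DM}. Lokutsievskiy \cite{Lok} integrates the extremal equations of the three distributions for any convex control set, mostly leaving optimality aside. Ardentov, Le Donne, and Sachkov \cite{ALS} bound the number of arcs in the Cartan group, where concatenations of bang and singular arcs also occur.

Using a reflection to disprove optimality is the classical Maxwell point argument, see for instance \cite{ABCK,Sach}, and it appears in the Grushin part of \cite{BBLS}. The version closest to ours is that of Bravo-Doddoli and Montgomery \cite[Section 6]{BM}, who treat systems of the same form with the Euclidean norm. In the smooth setting the reflected curve is ruled out because it has a corner. Here corners are allowed, and Lemma \ref{lem:arcs}(a) provides the substitute.

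\subsection{Definitions}
A \emph{trajectory} is a solution $\gamma:[0,T]\to\R^n$ of \eqref{eq:problem} with measurable control, and $T>0$ is its \emph{duration}. Identities involving controls are meant almost everywhere. The distance between two points is the infimum of the durations of the trajectories joining them. Length-minimizers are parametrized by arc length, so they are the trajectories that attain this infimum. We call them \emph{minimizers}.

By the theorems of Chow--Rashevskii and Filippov \cite{AS}, the distance induces the Euclidean topology, closed balls are compact, and minimizers exist. These facts are used only in Sections \ref{s:examples} and \ref{s:spheres}.

\section{A common time-optimal control problem}

\subsection{Reduction to a model}
A \emph{model} is a control system on $\R^3$ of the form
\begin{equation}\label{eq:model}
(\dot x,\dot y)=v\in Q,\qquad \dot z=f(y)\,\dot x.
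\end{equation}
Here $f(y)=y$ or $f(y)=y^2$, and $Q$ is the \emph{square} $\{|v_1|,|v_2|\le1\}$ or the \emph{diamond} $\{|v_1|+|v_2|\le1\}$. We write $\|\cdot\|$ for the norm with unit ball $Q$. Let us halve the vector fields \eqref{eq:second}, which only rescales time.
\begin{itemize}
\item The Martinet structures are the two models with $f(y)=y^2$. Take $v=u$ in case \eqref{eq:first} and $v=\frac12(u_1+u_2,u_1-u_2)$ in case \eqref{eq:second}.
\item The Heisenberg structure becomes the model with $f(y)=y$ and $v=u$ when $z$ is replaced by $\frac12xy-z$.
\item Rename the Grushin coordinates $(y,z)$. The equations become $\dot y=v_2$, $\dot z=yv_1$, with $v=(u_2,u_1)$ in case \eqref{eq:first} and $v=\frac12(u_1-u_2,u_1+u_2)$ in case \eqref{eq:second}. Adding the coordinate $x=\int v_1$ lifts a minimizer to a minimizer of a model with $f(y)=y$, since a faster competitor would project to a faster competitor.
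\end{itemize}
In each case $u\mapsto v$ is a linear bijection from $[-1,1]^2$ onto $Q$. Bang arcs therefore correspond to vertices of $Q$.

\begin{lemma}\label{lem:type1}
Let $w$ be the increment of $(x,y)$ along a trajectory of a model, of duration $T$. Then $\|w\|\le T$, with equality exactly for trajectories of type {\rm(i)}. Hence these trajectories are minimizers, and being of type {\rm(i)} depends only on the endpoints and the duration.
\end{lemma}

\begin{proof}
We have $\|w\|=\max_j\big|\int_0^Tu_j\,dt\big|$ and $|u_j|\le1$.
\end{proof}

\subsection{Pontryagin Maximum Principle and switching functions}
The only external result in the proof of Theorem \ref{thm:main} is the following one, see \cite[Chapter I]{PBGM} or \cite[Chapter 12]{AS}.

\begin{theorem}[PMP]
Let $\gamma$, with control $v$, be time-optimal for $\dot q=F(q,v)$, where $q\in\R^n$, $v\in Q$, $F$ is smooth, and $Q$ is compact. There are a nowhere vanishing absolutely continuous covector $\lambda$ and a constant $H\ge0$ such that, almost everywhere,
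\[
\dot\lambda=-\partial_q\langle\lambda,F(\gamma,v)\rangle,\qquad
\langle\lambda,F(\gamma,v)\rangle=\max_{v'\in Q}\langle\lambda,F(\gamma,v')\rangle=H.
\]
\end{theorem}

The right-hand side of \eqref{eq:model} does not depend on $x$ or $z$, so $\lambda=(a,\ph_2,c)$ with $a$ and $c$ constant. The control maximizes $\ph_1v_1+\ph_2v_2$ over $Q$, and the \emph{switching functions} $\ph_1,\ph_2$ satisfy
\begin{equation}\label{eq:switch}
\ph_1=a+cf(y),\qquad \dot\ph_2=-cf'(y)\,\dot x.
\end{equation}
By continuity the maximum equals $H$ at every time, that is,
\begin{equation}\label{eq:H}
|\ph_1|+|\ph_2|=H\quad\text{(square)},\qquad \max(|\ph_1|,|\ph_2|)=H\quad\text{(diamond)}.
\end{equation}
If $c=0$, then $(\ph_1,\ph_2)$ is a nonzero constant. In that case $v$ stays in one side of $Q$, and the trajectory is of type (i).

\section{Heisenberg, Grushin, and Martinet structures}

Let $\gamma:[0,T]\to\R^3$ be a minimizer of a model that is not of type (i), so that $c\ne0$. Set
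\[
r(t)=f(y(t)),\qquad m=\min_{[0,T]}r,\qquad M=\max_{[0,T]}r.
\]
A \emph{run} is a connected component of the open set $\{t\in(0,T): m<r(t)<M\}$. A \emph{flat} is a maximal interval of positive length on which $r$ is constant.

\subsection{Bang and singular arcs}

\begin{lemma}\label{lem:arcs}
{\rm(a)} On a run, $\dot y\equiv1$ or $\dot y\equiv-1$, and $r$ is strictly monotone. Moreover, $\dot x=0$ if $Q$ is the diamond, and $\dot x=\sign(a+cr)$ if $Q$ is the square.

{\rm(b)} On a flat, $v\equiv(1,0)$ or $v\equiv(-1,0)$. If $Q$ is the square, flats occur only when $f(y)=y^2$, and $y=0$ on them.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:H}, the values $a+cm$ and $a+cM$ of $\ph_1$ belong to $[-H,H]$. On a run $\ph_1=a+cr$ lies strictly between them, so $|\ph_1|<H$. By \eqref{eq:H} again, $\ph_2$ does not vanish on the run, and $|\ph_2|>|\ph_1|$ if $Q$ is the diamond. The maximality condition gives the stated values of $\dot x$, and it gives $\dot y=\sign\ph_2$, which is constant. Thus $y$ is strictly monotone. So is $r$, because for $f(y)=y^2$ the inequality $r>m\ge0$ prevents $y$ from vanishing.

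(b) On a flat $y$ is constant, so the increments of $x$ and $z$ satisfy $\Delta z=f(y)\Delta x$. One of the controls $\pm(1,0)$ then joins the same endpoints in time $|\Delta x|$, and minimality forces $\dot x\equiv1$ or $\dot x\equiv-1$. If $Q$ is the square, $\dot y=0$ requires $\ph_2\equiv0$ on the flat. Hence $f'(y)=0$ by \eqref{eq:switch}.
\end{proof}

\subsection{Bound on the number of arcs}\label{s:bound}
We say that two runs have the same \emph{direction} if $r$ increases on both or decreases on both.

\begin{lemma}\label{lem:reflection}
The images under $r$ of two distinct runs with the same direction are disjoint.
\end{lemma}

\begin{proof}
Suppose that $s<t$ lie in two such runs and that $r(s)=r(t)$. Then $y(t)=\sigma y(s)$ for some $\sigma\in\{1,-1\}$, where we take $\sigma=1$ if $f(y)=y$. Keep the control outside $[s,t]$, and replace it on $[s,t]$ by
\[
\tilde v(\tau)=\big(v_1(s+t-\tau),\,-\sigma v_2(s+t-\tau)\big)\in Q.
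\]
On $[s,t]$ the new trajectory $\tilde\gamma$ satisfies
\[
\tilde y(\tau)=\sigma y(s+t-\tau),\qquad \tilde r(\tau)=r(s+t-\tau).
\]
Thus $\tilde y(t)=y(t)$, and the increments $\int_s^tv_1$ and $\int_s^trv_1$ of $x$ and $z$ are unchanged. Hence $\tilde\gamma$ has the same endpoints and duration as $\gamma$. It is therefore a minimizer, and it is not of type (i), by Lemma \ref{lem:type1}.

The functions $\tilde r$ and $r$ have the same extreme values, so $s$ lies in a run of $\tilde\gamma$. But $\tilde r$ reverses its direction at $s$, which contradicts Lemma \ref{lem:arcs}(a).
\end{proof}

\begin{proposition}\label{prop:count}
If $Q$ is the diamond or $f(y)=y$, then $\gamma$ consists of at most $5$ bang arcs. In the remaining model, it consists of at most $6$ bang or singular arcs.
\end{proposition}

\begin{proof}
Call a run \emph{full} if $r$ maps it onto $(m,M)$. By strict monotonicity, every run that has neither $0$ nor $T$ as an endpoint is full. By Lemma \ref{lem:reflection}, no other run has the same direction as a full one. In particular there are finitely many runs.

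Call \emph{gaps} the connected components of $\{t\in[0,T]:r(t)\in\{m,M\}\}$. The flats are the gaps of positive length. Runs and gaps alternate, consecutive runs have opposite directions, and the gaps lie alternately at the levels $m$ and $M$.

There is no fourth run, since the second would be full and would have the same direction. If there are three runs, the first and the third have the same direction. So neither is full, and no gap precedes the first or follows the third. We are left with two possibilities:
\[
\text{three runs and two gaps,}\qquad\text{or}\qquad\text{at most two runs and at most three gaps.}
\]

We now apply Lemma \ref{lem:arcs}. If $Q$ is the diamond, each run and each flat is one bang arc, which gives at most $5$ arcs.

If $Q$ is the square, a run is one bang arc, or two if it crosses the level $r=-a/c$. By Lemma \ref{lem:reflection}, at most two runs cross this level. For $f(y)=y$ there are no flats, which gives at most $3+2$ arcs. For $f(y)=y^2$ the flats are singular arcs and lie at the level $m=0$. There is then at most one flat in the first possibility, and there are at most two in the second. Either way we get at most $4+2$ arcs.
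\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every minimizer of the five structures is, or lifts to, a minimizer of a model with the same control $u$. If it is not of type (i), it is of type (ii) by Proposition \ref{prop:count}. For the Heisenberg and Martinet structures, curves of type (i) are minimizers by Lemma \ref{lem:type1}. The Grushin curves in the statement are minimizers because their first coordinate moves monotonically at the largest admissible speed.
\end{proof}

\subsection{Optimal and non-optimal trajectories}\label{s:examples}
We return to the original coordinates and show that the two corrections are necessary.

\begin{example}\label{ex:grushin}
In the Grushin plane, start from $(1,0)$ with the control $(0,1)$ in case \eqref{eq:first}, or $(1,-1)$ in case \eqref{eq:second}. This curve is of type (i), and it reaches $(1,L)$ in a time proportional to $L$. Moving horizontally to $x=\sqrt L$, then vertically, and then horizontally back takes time $O(\sqrt L)$. So the curve is not a minimizer for large $L$.
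\end{example}

\begin{example}\label{ex:martinet}
For the Martinet structure \eqref{eq:first}, let $\gamma$ be a minimizer from the origin to $(1,0,-\eps)$, with $\eps>0$. Its duration $T\ge1$ tends to $1$ as $\eps\to0$. It is not of type (i): the values $x(T)=1$ and $y(T)=0$ leave only the possibility $u_1\equiv1$, which gives $z(T)\ge0$.

Suppose that $\gamma$ is bang-bang. One of its at most $6$ arcs lasts at least $1/6$, and $|\dot y|=1$ on it, so $\int_0^Ty^2\ge\kappa:=6^{-3}/12$. Since $|y|\le T$ and $\int_0^T(1-u_1)=T-1$, we obtain
\[
-\eps=\int_0^Ty^2\,dt-\int_0^Ty^2(1-u_1)\,dt\ \ge\ \kappa-T^2(T-1).
\]
This is false for small $\eps$. For such $\eps$, therefore, $\gamma$ contains a singular arc.

The same example shows that the bound $6$ is attained. Since $r(0)=r(T)=m=0$, all runs are full, and there are exactly two. The function $\ph_2$ vanishes on the singular arc, and also at the time when $r=M$, where $\dot y$ changes sign. By \eqref{eq:H}, the distinct numbers $a+cm$ and $a+cM$ are then opposite, so each run consists of two bang arcs. Performing part of the singular motion before these four arcs and the rest after them does not change the endpoint. This gives a minimizer with $6$ arcs.
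\end{example}

\section{Rectifiability and semi-algebraicity of spheres}\label{s:spheres}

We show that a sphere consists of two graphs joined by vertical walls, as found by Duchin and Mooney \cite{DM} in the Heisenberg group.

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
The change of coordinates used for the Heisenberg group is a polynomial involution, so the three-dimensional cases reduce to models. Fix a model, a center $(x_0,y_0,z_0)$, and a radius $T>0$. Let $B$ and $O$ be the closed and the open ball, and let $S=B\setminus O$. Put $w=(x-x_0,y-y_0)$ and $K=TQ$.

\emph{Rectifiability.} The compact set $B$ consists of the endpoints of the trajectories of duration $T$ from the center, and $z(T)$ is a Lipschitz function of the control in the $L^1$ norm. The controls with a given integral $w\in K$ form a nonempty convex set. Hence
\[
B=\{(w,z): w\in K,\ z_-(w)\le z\le z_+(w)\}
\]
for some functions $z_\pm$. By moving each component of $u$ towards $1$ or $-1$, we can change the integral from $w$ to any $w'\in K$ at an $L^1$ cost $O(|w-w'|)$. So the functions $z_\pm$ are Lipschitz.

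We claim that $O=\intr B$. The inclusion $O\subset\intr B$ holds because $O$ is open. Conversely, let $w\in\intr K$ and $z_-(w)<z<z_+(w)$, and let the controls $v^\pm$ reach $(w,z_\pm(w))$. For small $\delta>0$, the two controls $(1-\delta)v^\pm+\delta w/T$ end above and below $(w,z)$. Some convex combination of them ends at $(w,z)$. Its norm is at most $1-\delta+\delta\|w\|/T<1$, so $(w,z)\in O$.

Thus $S=\partial B$ is the union of two Lipschitz graphs and of vertical segments over $\partial K$, and it is rectifiable. Moreover $z_-<z_+$ on $\intr K$, because there the constant control $w/T$ ends in $O$. In particular $B=\overline O$.

\emph{Semi-algebraicity.} Let $E\subset B$ be the set reached by the controls on $[0,T]$ with at most $6$ constant pieces. It is a polynomial image of a polytope. By Lemma \ref{lem:type1} and Proposition \ref{prop:count}, it contains the points $(w,z_\pm(w))$ with $w\in\intr K$. Hence $O$ is the union of the open vertical segments over $\intr K$ with both ends in $E$. By the Tarski--Seidenberg theorem (projections of semi-algebraic sets are semi-algebraic, see \cite[Section 2.2]{BCR}), the sets $E$, $O$, $B$, and $S$ are semi-algebraic.

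\emph{Topology.} After subtracting $(z_++z_-)/2$ from $z$, we may assume that $z_\pm=\pm g$, with $g>0$ on $\intr K$. The map $(w,z)\mapsto(1+g(w)-|z|)\,w$ is a continuous bijection from each of the compact sets $S\cap\{\pm z\ge0\}$ onto the topological disc
\[
\{\rho w: w\in\partial K,\ 0\le\rho\le1+g(w)\}.
\]
It sends their intersection $\partial K\times\{0\}$ onto the boundary of the disc. So $S$ consists of two discs glued along their boundaries.

Finally, the open and closed Grushin balls are projections of the corresponding balls of a model, so the Grushin spheres are semi-algebraic. The first and third steps apply to them with $w=y-y_0$, $K=[-T,T]$, and the constant control $(0,w/T)$.
\end{proof}

\end{document}
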